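\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}
\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PL}{\mathbb{P}_L}
\newcommand{\EL}{\mathbb{E}_L}
\newcommand{\A}{\mathsf{A}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of macroscopic loops\\ in the double-dimer model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quitmann and Taggi stated that the double-dimer model on the torus in
dimension $d\ge3$ has macroscopic loops, with explicit lower bounds on the mean
loop length and on connection probabilities. We give a short, self-contained
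proof of stronger bounds, by one argument for all $d\ge 3$. It uses an exact
formula for the probability that two vertices share a loop, an infrared bound
obtained by placing a $2\times2$ rotation on each edge, and the
Cauchy--Schwarz inequality. The expected fraction of vertices on the loop
through the origin is asymptotically between $1/60$ and $1/2$, and it tends to
$1/2$ as $d\to\infty$. In particular, the upper bound included in the original
theorem is false in high dimension.
\end{abstract}

\section{Introduction}

A dimer cover of a graph is a set of edges which touches each vertex exactly
once. Two independent uniform dimer covers, drawn on top of each other, split
the graph into disjoint loops. This is the double-dimer model. In the plane
its loops can be studied by exact methods \cite{Dubedat,Kenyon}, and the
probability that two distant vertices share a loop tends to zero; see also
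\cite{TW}.

The main theorem of Quitmann and Taggi \cite[Theorem 2.1]{QT} says that, on the
torus in dimension $d\ge3$, the loop through the origin visits a positive
fraction of the vertices on average. They deduce this from Taggi's lower bound
on monomer correlations \cite{T}, an injection of Kenyon, Randall and Sinclair
\cite{KRS}, and a monotonicity theorem of Lees and Taggi. Taggi has since
reported an error in the constant of \cite{T}, which left the case $d=3$
incomplete. His corrected version \cite{T2} restores positivity with another
constant. It derives an infrared bound from a chessboard estimate for a model
of coloured paths on an extended torus, and it adds a separate transfer matrix
argument for $d=3$. Klippel, Taggi and Wu \cite{KTW} treat general edge weights
through a complex spin representation. For nearest neighbours, their main
criterion asks that simple random walk return to the origin fewer than $1/3$
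times on average, which fails for $d=3$. Much earlier, Salmhofer and Seiler
\cite{SS} used an infrared bound to prove symmetry breaking for $d\ge4$ in
strongly coupled lattice gauge theory, written as a monomer-dimer system.

This paper proves the lower bounds of \cite[Theorem 2.1]{QT}, with better
constants than those stated there. We work with the dimer model itself and use
only finite sums and symmetric matrices. No path model, spin representation,
chessboard estimate or monotonicity theorem is needed, and dimension three is
not a separate case. The only facts we quote are the values of two integrals
computed by Watson \cite{Watson}.

The theorem in \cite{QT} also contains an upper bound of order $1/d$ on the
normalised loop length. We show that it is false for $d\ge16$, and we replace
it by the bound $1/2$, which is sharp as $d\to\infty$. The second result of
\cite{QT}, which concerns a model with a positive density of monomers, is not
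treated here.

\section{Definitions and results}

Throughout, $d\ge3$, $L\ge4$ is even, and limits in $L$ are taken along even
integers. Let $V_L=(\Z/L\Z)^d$ be the nearest-neighbour torus, with origin $o$
and coordinate vectors $\e_1,\dots,\e_d$. We write $x\sim y$ for adjacent
vertices. A vertex is even or odd according to the sum of its coordinates. For
$M\subset V_L$, let $\mathcal D(M)$ be the set of dimer covers of the torus
with $M$ removed, and put $Z=|\mathcal D(\emptyset)|$.

\paragraph{The double-dimer model.}
Let $\PL$ be the uniform measure on pairs
$(d_1,d_2)\in\mathcal D(\emptyset)^2$, with expectation $\EL$. The
superposition of $d_1$ and $d_2$ consists of disjoint loops, each of which is a
doubled edge or an even cycle. We write $o\leftrightarrow x$ if $o$ and $x$ lie
on the same loop, and $|L_o|$ for the number of vertices on the loop through
$o$.

For $p\in[-\pi,\pi]^m$ put $J_m(p)=\frac1m\sum_{i=1}^m\cos p_i$, and let
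$\langle\cdot\rangle$ denote the uniform average over $p$. Define
\[
r_m=\Big\langle\frac{J_m^2}{1-J_m^2}\Big\rangle,\qquad
I_m=\Big\langle\frac1{\sqrt{1-J_m^2}}\Big\rangle,\qquad
\nu_d=1+\frac{d-1}{\sqrt d}-\sqrt{d-1}\;I_{d-1}.
\]
Thus $r_m=\sum_{n\ge1}\langle J_m^{2n}\rangle$ is the expected number of
returns to the origin of simple random walk on $\Z^m$. Watson's values
\cite{Watson} are $r_3=0.5163\ldots$ and, as explained in the appendix,
$I_2=1.3932\ldots$

\begin{theorem}\label{thm:main}
For every $d\ge3$,
\begin{equation}\label{eq:length}
\frac{\nu_d^2}{2}\le\liminf_{L\to\infty}\frac{\EL|L_o|}{|V_L|}
\le\limsup_{L\to\infty}\frac{\EL|L_o|}{|V_L|}\le\frac12,
\end{equation}
and
\begin{equation}\label{eq:point}
\liminf_{L\to\infty}\ \min_{\substack{3\le n\le L-3\\ n\text{ odd}}}
\PL(o\leftrightarrow n\e_1)\ge\frac{\nu_d^2}{2}.
\end{equation}
The constant $\nu_d$ is positive and satisfies
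\begin{equation}\label{eq:constants}
\frac{\nu_d^2}2>\frac1{60}\ \text{ for } d\ge3,\qquad
\frac{\nu_d^2}2>\frac1{16}\ \text{ for } d\ge16,\qquad
\lim_{d\to\infty}\nu_d=1.
\end{equation}
\end{theorem}

\paragraph{Comparison with the original statement.}
Put $\varphi_d=\frac1{2d}(1-\frac{r_d}2)$. Theorem 2.1 of \cite{QT} makes three
claims:
\begin{itemize}
\item[(a)] $\liminf_L\EL|L_o|/|V_L|\ge\varphi_d^2$;
\item[(b)] for $0<\varphi<\varphi_d$ there is $\varepsilon\in(0,\frac12)$ such
that $\PL(o\leftrightarrow n\e_1)\ge\varphi^2$ for all large $L$ and all odd
$n\in(0,\varepsilon L)$;
\item[(c)] $\liminf_L\EL|L_o|/|V_L|\le\frac1{2d}(2-\frac1{2d})$.
\end{itemize}
Since $r_3>\frac12$, we have $\varphi_d^2\le\frac1{64}$ for all $d\ge3$. Hence
Theorem \ref{thm:main} implies (a), and it implies (b) with any
$\varepsilon<\frac12$. The case $n=1$ of (b) is immediate, because $d_1$
contains the edge $\{o,\e_1\}$ with probability $\frac1{2d}$.

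Claim (c) contradicts \eqref{eq:length} and \eqref{eq:constants} for $d\ge16$.
Its proof in \cite{QT} equates $\PL(o\leftrightarrow\e_1)$ with the probability
that the edge $\{o,\e_1\}$ is occupied, but a loop can visit both endpoints
without using that edge. We neither prove nor disprove (c) for $3\le d\le15$.

\section{Proof of the theorem}

We first express connection probabilities exactly through monomer correlations
(Lemma \ref{lem:switch}). This sharpens the path-switching inequality of
\cite{KRS}; see \cite{ALW} for related switching principles.

We then prove an infrared bound by the Gaussian domination method of
Fr\"ohlich, Simon and Spencer \cite{FSS}, using the standard argument with an
extremal maximiser (see \cite{Biskup}). Rotations on the edges take the place
of the usual shift of the spins. They apply directly to dimers, and they
improve the Key Inequality of \cite{T} by a factor $1-1/d$.

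Finally, we combine this bound with a commutator identity for the transfer
matrix, in the manner of Dyson, Lieb and Simon \cite{DLS}, and with a
nearest-neighbour sum rule, as in \cite{KLS,SS,T}. The transfer matrix goes
back to Lieb \cite{Lieb}, and it is used to sharpen the infrared bound in
\cite{T2}. We have not compared our computation with the one in \cite{T2}, and
claim no priority for any overlap. The two positivity arguments at the end are
versions of ideas of Lees and Taggi \cite{LT}.

Define the monomer correlation by $G(o)=0$ and
$G(x)=|\mathcal D(\{o,x\})|/Z$ for $x\ne o$. It is invariant under
permutations and sign changes of the coordinates, it vanishes at even
vertices, and $G(\e_i)=\frac1{2d}$. Put
\[
\A f(x)=\sum_{y\sim x}f(y),\qquad
\hat G(k)=\sum_{x\in V_L}G(x)\cos(k\cdot x)\quad
\big(k\in\tfrac{2\pi}LV_L\big),\qquad \gamma=1-\frac1d .
\]
We write $\bpi=(\pi,\dots,\pi)$, in any dimension. Since $G$ is supported on
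odd vertices, $\hat G(k+\bpi)=-\hat G(k)$.

\subsection{Loops and monomers}

\begin{lemma}\label{lem:switch}
If $x\ne o$ and $x\not\sim o$, then
\[
\PL(o\leftrightarrow x)=\tfrac12\big[(\A G(x))^2+G(x)\,\A^2G(x)\big].
\]
\end{lemma}

\begin{proof}
An $(i,j)$-cover is a set of edges in which $o$ has degree $i$, $x$ has degree
$j$, and all other vertices have degree one. Let $Z_{ij}$ be the number of
these. Deleting one of the two edges at a vertex of degree two leaves one of
its neighbours uncovered, and this step can be reversed. Therefore
\[
Z_{00}=Z\,G(x),\qquad 2Z_{20}=2Z_{02}=Z\,\A G(x),\qquad 4Z_{22}=Z\,\A^2G(x).
\]
Superimpose a red $(0,j)$-cover and a blue $(2,2-j)$-cover, with
$j\in\{0,2\}$. We obtain disjoint loops covering $V_L$, along which the colour
changes at every vertex except $o$ and $x$. Each loop has even length and an
even number of colour changes, so $o$ and $x$ lie on the same loop.

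Conversely, fix an uncoloured loop configuration in which $o$ and $x$ share a
loop. That loop is a cycle, since $x\not\sim o$. It has exactly one colouring
of the kind just described, whereas it has two alternating colourings. The
other loops are coloured alternately in both cases. Hence
$Z^2\,\PL(o\leftrightarrow x)=2(Z_{00}Z_{22}+Z_{02}Z_{20})$.
\end{proof}

Every loop has as many even as odd vertices, and $\A G(o)=1$. So the lemma
gives
\begin{equation}\label{eq:exact}
\EL|L_o|=2\sum_{x\text{ even}}\PL(o\leftrightarrow x)
=1+\sum_{x\text{ even}}(\A G(x))^2 .
\end{equation}
Our task is thus to bound from below the average of $\A G$ over the even
vertices, namely
\[
m_L=4d\,L^{-d}\,\hat G(0).
\]

\subsection{The infrared bound}

\begin{lemma}\label{lem:ir}
For $k\notin\{0,\bpi\}$,
\[
\pm\hat G(k)\le\frac{\gamma}{2d\,(1\mp J_d(k))}.
\]
\end{lemma}

\begin{proof}
Let every vertex point to one of its neighbours. Put $\eta_{xy}=1$ if $x$
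points to $y$, and $\eta_{xy}=0$ otherwise. Given angles
$\theta_{xy}=-\theta_{yx}$ on the edges, sum over all choices of arrows to
define
\[
Z(\theta)=\sum_\eta\ \prod_{\text{edges }\{x,y\}}
R_{\theta_{xy}}(\eta_{xy},\eta_{yx}),\qquad
R_t=\begin{pmatrix}\cos t&-\sin t\\ \sin t&\cos t\end{pmatrix},
\]
where rows and columns are indexed by $0,1$. Thus an edge has weight
$\sin\theta_{xy}$ if only $x$ points along it, and weight $\cos\theta_{xy}$ if
both or neither of its endpoints do. In particular $Z(0)=Z$.

We claim that $Z(\theta)\le Z$ for all $\theta$. Among the maximisers of
$Z(\cdot)$ choose one with the smallest number $N(\theta)$ of edges with
nonzero angle, and suppose that some edge $e$ has nonzero angle. The reflection
exchanging the endpoints of $e$ splits the torus into two mirror halves
$V^\pm$, joined by a set $C\ni e$ of edges. For $\sigma\in\{0,1\}^C$, let
$\psi^\pm(\sigma)$ be the product of the weights of the edges inside $V^\pm$,
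summed over the arrows of $V^\pm$ which use exactly the edges of $C$ marked by
$\sigma$. Then $Z(\theta)=\psi^+\cdot U\psi^-$, where $U$ is the tensor product
of the rotations on $C$. Since $U$ is orthogonal,
\[
Z(\theta)\le\|\psi^+\|\,\|\psi^-\|=\sqrt{Z(\theta^+)Z(\theta^-)} .
\]
Here $\theta^\pm$ equals $\theta$ on $V^\pm$, its mirror image on the other
half, and zero on $C$. As the maximum is positive, $\theta^+$ and $\theta^-$
are both maximisers. But $N(\theta^+)+N(\theta^-)<2N(\theta)$, a contradiction.
This proves the claim.

Now let $v:V_L\to\mathbb R$ and $\theta_{xy}=t(v_y-v_x)$, and expand in $t$.
Write $\Delta v=\A v-2dv$ and
$\mathcal E=\sum_{\text{edges }\{x,y\}}(v_y-v_x)^2$. The number of arrows that
are not returned is even, and each of them carries a factor $O(t)$. The
configurations with no such arrow are the dimer covers. They contribute
$Z(1-\frac{t^2}2\mathcal E)+O(t^4)$. If exactly the arrows from $x$ and $y$ are
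not returned, then the other arrows form a cover in $\mathcal D(\{x,y\})$, and
$x,y$ may point anywhere except that they may not both point at each other.
These configurations contribute
\[
t^2Z\,G(y-x)\big[\Delta v_x\,\Delta v_y+\mathbf 1_{\{x\sim y\}}(v_y-v_x)^2\big]
+O(t^4).
\]
We sum over unordered pairs and use $G(\e_i)=\frac1{2d}$ to get
\[
\frac{Z(\theta)}{Z}=1+\frac{t^2}2\Big[\sum_{x,y\in V_L}G(y-x)\,
\Delta v_x\,\Delta v_y-\gamma\,\mathcal E\Big]+O(t^4).
\]
By the claim, the bracket is at most zero. For $v_x=\cos(k\cdot x)$ and
$\omega=2d(1-J_d(k))$, the bracket equals
$(\omega^2\hat G(k)-\gamma\omega)\|v\|^2$. This gives the upper bound on
$\hat G(k)$. Replacing $k$ by $k+\bpi$ gives the lower bound.
\end{proof}

\begin{remark}
Positivity of the normalised loop length for $d=3$ already follows at this
point. Indeed, Lemma \ref{lem:ir}, the identity
$\frac1{2d}=L^{-d}\sum_kJ_d(k)\hat G(k)$ and Cauchy--Schwarz give
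\[
\liminf_L m_L\ge1-\gamma\Big\langle\frac{J_d^2+|J_d|}{1-J_d^2}\Big\rangle
\ge1-\gamma\big(r_d+\sqrt{r_d(1+r_d)}\big),
\]
which exceeds $0.06$ for $d=3$. The next subsection is needed for the constant
in (a), the pointwise bound and the upper bound. It does not use this remark.
\end{remark}

\subsection{The transfer matrix}

Put $D=d-1$ and $\Lambda=(\Z/L\Z)^D$, and write vertices as $(n,y)$ with
$y\in\Lambda$. For $p\in\frac{2\pi}L\Lambda$ let
\[
g_p(n)=\sum_{y\in\Lambda}G(n,y)\cos(p\cdot y).
\]

\begin{lemma}\label{lem:spectral}
For each $p$ there is a finite positive measure $\mu_p$ on $[-1,1]$ such that
\[
g_p(n)=\int(\lambda^{n+1}+\lambda^{L-n+1})\,d\mu_p\quad(0\le n\le L),\qquad
\gamma=\int(1-\lambda^2)(1-\lambda^L)\,d\mu_p .
\]
\end{lemma}

\begin{proof}
We use matrices indexed by subsets of $\Lambda$. Let $T(S,S')$ be the number of
dimer covers of $\Lambda\setminus(S\cup S')$ if $S\cap S'=\emptyset$, and zero
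otherwise. Here $S$ and $S'$ stand for the vertices of a layer which are
matched to the previous and to the next layer. Let $a_y(S,S')=1$ if $y\notin S$
and $S'=S\cup\{y\}$, and $a_y(S,S')=0$ otherwise. Then $a_yT$ counts the same
covers as $T$, but with a monomer at $y$. In particular $T$ and $a_yT$ are
symmetric, and
\[
Z=\tr T^L,\qquad Z\,G(n,y'-y)=\tr(a_yT^na_{y'}T^{L-n})\quad(0\le n\le L).
\]
The commutator $a_ya_{y'}^{\top}-a_{y'}^{\top}a_y$ vanishes for $y\ne y'$. For
$y=y'$ it is diagonal with entries $1-2\cdot\mathbf 1_{\{y\in S\}}$. Under the
uniform dimer measure, this has mean $1-\frac2{2d}=\gamma$.

Let $u$ be the unit vector proportional to $y\mapsto\cos(p\cdot y)$, and let
$K=\sum_yu(y)a_y$. Take an orthonormal eigenbasis of $T$, with eigenvalues
$|t_1|\ge|t_2|\ge\cdots$. In this basis
\begin{align*}
Z\,g_p(n)&=\tr(KT^nKT^{L-n})=\sum_{i,j}K_{ij}K_{ji}\,t_j^{\,n}t_i^{L-n},\\
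Z\,\gamma&=\tr\big((KK^\top-K^\top K)T^L\big)
=\sum_{i,j}(K_{ij}^2-K_{ji}^2)\,t_i^L .
\end{align*}
For $i\le j$ with $t_i\ne0$, put $\lambda=t_j/t_i$. The symmetry of $KT$ gives
$K_{ji}=\lambda K_{ij}$. Let each such pair contribute to $\mu_p$ the mass
$K_{ij}^2t_i^L/Z$ at $\lambda$, halved if $i=j$. Grouping the terms $(i,j)$ and
$(j,i)$ gives both formulas, since pairs with $t_i=t_j=0$ contribute nothing.
\end{proof}

We apply this to a combination of $g_p(1)$ and $g_p(0)$ whose average over $p$
is known. Let
\[
Y_p=\alpha\big(2g_p(1)+\gamma\big)+2(1-\alpha)J_D(p)\,g_p(0),\qquad
\alpha=\frac1{\sqrt d}.
\]
By Fourier inversion and $G(\e_i)=\frac1{2d}$,
\begin{equation}\label{eq:sumrule}
L^{-D}\sum_pY_p=\frac1d+\alpha\gamma .
\end{equation}

\begin{lemma}\label{lem:mode}
If $p\notin\{0,\bpi\}$ and $J=J_D(p)$, then
\[
Y_p\le\frac{\gamma}{\sqrt{D(1-J^2)}}+\frac{16}{L(1-J^2)} .
\]
\end{lemma}

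\begin{proof}
Let $h(\lambda)=1+\lambda^2+\dots+\lambda^{L-2}$ and $d\rho=h\,d\mu_p$. Summing
geometric series in Lemma \ref{lem:spectral} gives
\[
\gamma=\int(1-\lambda^2)^2d\rho,\qquad
\hat G(0,p)=\int\lambda(1+\lambda)^2d\rho,\qquad
\hat G(\pi,p)=\int\lambda(1-\lambda)^2d\rho .
\]
Since $(1\pm\lambda)^4=(1-\lambda^2)^2\pm4\lambda(1\pm\lambda)^2$, Lemma
\ref{lem:ir} yields
\begin{equation}\label{eq:fourth}
\int(1\pm\lambda)^4d\rho\le\gamma\Big(1+\frac2{D(1\mp J)}\Big).
\end{equation}
Put $b_\pm=\alpha\pm(1-\alpha)J$ and
\[
Q(\lambda)=\alpha(1+\lambda^2)+2(1-\alpha)J\lambda
=\tfrac12\big[b_+(1+\lambda)^2+b_-(1-\lambda)^2\big].
\]
Expanding the square and using \eqref{eq:fourth},
\begin{align*}
\int Q^2d\rho
&\le\frac\gamma4\Big[(b_++b_-)^2
+\frac2D\Big(\frac{b_+^2}{1-J}+\frac{b_-^2}{1+J}\Big)\Big]\\
&=\gamma\Big[\alpha^2+\frac1D\Big(\frac1{1-J^2}-1+\alpha^2\Big)\Big]
=\frac{\gamma}{D(1-J^2)} .
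\end{align*}
The last equality is the reason for choosing $\alpha^2=1/d$.

By Lemma \ref{lem:spectral}, $g_p(0)=\int\lambda(1+\lambda^L)\,d\mu_p$ and
$2g_p(1)+\gamma=\int(1+\lambda^2)(1+\lambda^L)\,d\mu_p$. Hence
\[
Y_p=\int Q\,(1+\lambda^L)\,d\mu_p
=\int Q\,(1-\lambda^2)\,d\rho+2\int Q\,\lambda^L\,d\mu_p .
\]
By Cauchy--Schwarz, the first term on the right is at most
$\gamma/\sqrt{D(1-J^2)}$. The second is at most $\frac8L\rho([-1,1])$, because
$|Q|\le2$ and $\lambda^L\le 2h/L$. Finally
$2\le(1+\lambda)^4+(1-\lambda)^4$, so \eqref{eq:fourth} and $D\ge2$ give
$\rho([-1,1])\le2/(1-J^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The assertions about the constant $\nu_d$ are checked in the appendix.

\paragraph{The modes $p=0$ and $p=\bpi$.}
For $k_1\ne0$, Lemma \ref{lem:ir} gives
$|\hat G(k_1,0)|\le1/(2-2\cos k_1)$. These bounds sum to $O(L^2)$. Fourier
inversion in the first coordinate therefore gives $g_0(n)=\hat G(0)/L+O(L)$.
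Thus, uniformly in $n$,
\begin{equation}\label{eq:zero}
L^{-D}g_0(n)=\frac{m_L}{4d}+O(L^{2-d}),\qquad
g_{\bpi}(n)=(-1)^{n+1}g_0(n),
\end{equation}
where the second identity holds because $G$ is supported on odd vertices.

\paragraph{Lower bound on the loop length.}
By \eqref{eq:zero}, the two modes $p=0,\bpi$ together contribute $m_L/d+o(1)$
to \eqref{eq:sumrule}. To the other modes we apply Lemma \ref{lem:mode}. The
function $1-J_D^2$ is comparable to the squared distance from $\{0,\bpi\}$, and
$D\ge2$. So the average of $(1-J_D^2)^{-1/2}$ over these modes tends to $I_D$,
while the average of $(1-J_D^2)^{-1}$ is $O(\log L)$. Therefore
\[
\frac1d+\alpha\gamma\le\frac{m_L}d+\frac{\gamma\,I_D}{\sqrt D}+o(1).
\]
Multiplying by $d$ and using $d\gamma=D$, we obtain
\begin{equation}\label{eq:lro}
\liminf_{L\to\infty}m_L\ge\nu_d .
\end{equation}
By \eqref{eq:exact} and Cauchy--Schwarz, $\EL|L_o|\ge\frac12|V_L|\,m_L^2$. This
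proves the lower bound in \eqref{eq:length}.

\paragraph{Upper bound on the loop length.}
For odd $n\in[1,L-1]$, Lemma \ref{lem:spectral} gives $g_p(n)\ge0$ and
\[
g_p(1)-g_p(n)=\int\lambda^2(1-\lambda^{n-1})(1-\lambda^{L-n-1})\,d\mu_p\ge0 .
\]
Hence $G(n,y)\le L^{-D}\sum_pg_p(1)=\frac1{2d}$. Every odd vertex has an odd
coordinate, so by symmetry $G\le\frac1{2d}$ everywhere. Thus $\A G\le1$ and
$m_L\le1$, and \eqref{eq:exact} gives $\EL|L_o|\le1+\frac12|V_L|$.

\paragraph{The pointwise bound.}
Let $n$ be odd with $3\le n\le L-3$. The Fourier coefficients $g_p(n)$ of
$G(n,\cdot)$ are nonnegative. So are those of $\A^2G(n,\cdot)$. Indeed, $\A$
acts on $g_p$ by $g_p(n)\mapsto g_p(n+1)+g_p(n-1)+2DJ_D(p)g_p(n)$, so by Lemma
\ref{lem:spectral} these coefficients equal
\[
\int\big(1+\lambda^2+2DJ_D(p)\lambda\big)^2
\big(\lambda^{n-1}+\lambda^{L-n-1}\big)\,d\mu_p\ge0 .
\]
In the Fourier inversion formula at $y=0$ we may therefore discard all modes
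except $p=0,\bpi$. By \eqref{eq:zero}, uniformly in $n$,
\[
G(n\e_1)\ge\frac{m_L}{2d}-o(1),\qquad \A^2G(n\e_1)\ge2d\,m_L-o(1).
\]
Lemma \ref{lem:switch} now gives
$\PL(o\leftrightarrow n\e_1)\ge\frac12m_L^2-o(1)$. Together with
\eqref{eq:lro}, this proves \eqref{eq:point}. \qed

\appendix
\section{Appendix}

\begin{proof}[Proof of $\nu_d>0$ and of \eqref{eq:constants}]
The variable $J_2$ has the law of $\cos u\cos v$ with $u,v$ independent and
uniform, and $(1-t^2)^{-1/2}=\frac1\pi\int_0^\pi(1-t\cos w)^{-1}dw$ for
$|t|<1$. So $I_2$ is the first of Watson's integrals \cite{Watson}:
\[
I_2=\frac1{\pi^3}\int_{[0,\pi]^3}\frac{du\,dv\,dw}{1-\cos u\cos v\cos w}
=\frac{\Gamma(1/4)^4}{4\pi^3}=1.39320\ldots
\]
Hence $\nu_3=1+2/\sqrt3-\sqrt2\,I_2>0.184$, and $\nu_3^2/2>1/60$.

Now let $D=d-1\ge3$. From $1-\sqrt{1-t^2}\le t^2$, Cauchy--Schwarz and
$\langle J_D^2\rangle=\frac1{2D}$ we get
\[
I_D-1\le\Big\langle\frac{J_D^2}{\sqrt{1-J_D^2}}\Big\rangle
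\le\sqrt{\frac{r_D}{2D}} .
\]
Also $\sqrt D-D/\sqrt{D+1}\le\sqrt{D+1}-\sqrt D\le1/(2\sqrt D)$. Therefore
\[
1-\frac1{2\sqrt D}-\sqrt{\frac{r_D}2}\le\nu_d\le1 ,
\]
where the upper bound follows from $I_D\ge1$. Since $J_D$ is the average of
$J_3$ over all triples of coordinates, Jensen's inequality gives
$\langle J_D^{2n}\rangle\le\langle J_3^{2n}\rangle$. So $r_D\le r_3<0.52$ and
$\nu_d>0.49-1/(2\sqrt D)$. This exceeds $0.2$ for $d\ge4$ and $0.36$ for
$d\ge16$, which gives the two inequalities in \eqref{eq:constants}. Finally
$\langle J_D^{2n}\rangle\le\frac1{2D}$, so $r_D\to0$ by dominated convergence,
and $\nu_d\to1$.
\end{proof}

\end{document}
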